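\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand*{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\intercal}

\begin{document}
\title{Optimal addressings of tree metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C12, 05C50, 05C70, 05C05, 05B20}

\begin{abstract}
We prove that an integer-valued tree metric on $n$ points has a Graham--Pollak addressing of length $n-1$ whenever $n$ exceeds a fixed polynomial in its diameter.
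This length is optimal, by the signature of the corresponding principal submatrix of the tree distance matrix.
The case of a star settles a 1993 conjecture of de Caen, Gregory, and Pritikin: for every $\lambda$ and all large $n$, the complete multigraph $\lambda K_n$ decomposes into $n-1$ complete bipartite graphs.
We obtain the same optimal length for almost all trees with bounded integer edge lengths.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G=(V,E)$ be a tree with distance function $d$ and distance matrix $D$.
An {\em addressing} of length $m$ assigns to each vertex a word in $\{+1,-1,0\}^m$, so that the words of $u$ and $w$ have opposite nonzero entries in exactly $d(u,w)$ positions.
Write $N(D)$ for the least possible length.
Graham and Pollak~\cite{GP} introduced distance matrices in order to study this quantity.
Their formula for $\det D$ determines the signature of $D$, and from the signature they deduce that
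\begin{equation}\label{eq:gp}
	N(D)=|V|-1
\end{equation}
when all edges have length one.

Now give the edges arbitrary positive lengths $\alpha_e$, and let $D[S]$ be the principal submatrix indexed by a set $S\subseteq V$ with $|S|\geq2$.
We call $D[S]$ {\em integral} if its entries are integers. In that case $N(D[S])$ is defined as above, with words assigned only to $S$.
Richman, Shokrieh, and Wu~\cite{RSW} extend the Graham--Pollak determinant formula to $D[S]$.
They also record that $D[S]$ has $|S|-1$ negative eigenvalues, which gives
\begin{equation}\label{eq:lower}
	N(D[S])\geq |S|-1 .
\end{equation}
The upper bound in \eqref{eq:gp} does not carry over in the same way.
Its proof spends one position on each unit of edge length, and $\sum_e\alpha_e$ may be many times larger than $|S|$.

Our main result is that \eqref{eq:lower} is nevertheless an equality, for every tree, once $S$ is large compared with its diameter.

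\begin{mainthm}\label{thm:main}
There is an absolute constant $C$ with the following property.
Suppose $D[S]$ is an integral principal submatrix of the distance matrix of a tree with edge lengths, and let $\Lambda\geq 1$ be its largest entry.
If $|S|\geq C\Lambda^{56}$, then
\[
	N(D[S])=|S|-1 .
\]
\end{mainthm}

Since $N(D[S])\geq\Lambda$, a polynomial condition of this kind is necessary.
We have not tried to optimize the exponent.

\subsection{Complete multigraphs}

Each position of an addressing defines a complete bipartite graph, or {\em biclique}, joining the entries $+1$ to the entries $-1$.
An addressing is thus a decomposition into bicliques of the multigraph with $d(u,w)$ edges between $u$ and $w$.
If $S$ is the set of leaves of a star with $n$ edges of length $\lambda/2$, this is the complete multigraph $\lambda K_n$.

For $\lambda=1$, the Graham--Pollak theorem says that the least number of bicliques is $n-1$.
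De Caen, Gregory, and Pritikin~\cite{dCGP} conjectured that the same holds for every $\lambda$ when $n$ is sufficiently large, and proved this for $\lambda\leq18$.
Rohatgi, Urschel, and Wellens~\cite{RUW} proved the asymptotic bound $(1+o(1))n$ for each fixed $\lambda$.
Theorem~\ref{thm:main} gives the full conjecture, with a polynomial threshold.

\begin{mainthm}\label{thm:multigraph}
For all integers $\lambda\geq1$ and $n\geq C\lambda^{56}$, the edges of $\lambda K_n$ can be partitioned into $n-1$ bicliques, and no fewer.
\end{mainthm}

A biclique has at most $n^2/4$ edges, so such a partition requires $n\geq2\lambda$.
For $n=2\lambda$ every biclique must split the whole vertex set in half, and appending a constant position to the words gives a Hadamard matrix of order $n$.
Conversely, a normalized Hadamard matrix gives such a partition.
Determining all admissible pairs $(n,\lambda)$ would therefore decide the Hadamard conjecture.

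\subsection{Random trees}

The diameter of a uniformly random tree is of the order of the square root of its size, which is outside the range of Theorem~\ref{thm:main}.
Our construction applies to these trees as well.
A tree is {\em trivalent} if all its degrees are $1$ or $3$.

\begin{mainthm}\label{thm:random}
Fix an integer $\alpha\geq1$.
Let $G$ be a uniformly random tree on $\nu$ labelled vertices, or a uniformly random trivalent tree with $\nu$ labelled leaves.
With probability tending to $1$ as $\nu\to\infty$, we have
\[
	N(D[S])=|S|-1
\]
for every choice of edge lengths in $\{1,\ldots,\alpha\}$ and every set $S$ containing all vertices of degree at most two.
\end{mainthm}

In particular, multiplying all distances in a typical tree by a fixed positive integer does not increase the address length \eqref{eq:gp}.

\subsection{Related work}

The eigenvalue bound behind \eqref{eq:lower} is attributed in \cite{GP} to Witsenhausen.
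Decompositions attaining it are called {\em eigensharp} by Kratzke, Reznick, and West~\cite{KRW}.
Winkler~\cite{Win} proved that every connected graph on $n$ vertices, with unit edge lengths, has an addressing of length $n-1$.
His theorem does not extend to vertex subsets or to edge lengths, even for trees; see \S\ref{sec:examples}.
Recent work following \cite{RSW} treats determinants and principal minors of resistance matrices~\cite{RSW2,Wan}.

The closest earlier result is that of \cite{RUW}.
From it we take the idea of covering every pair almost the right number of times with few bicliques, and repairing the errors with one star at each vertex.
Stars are used similarly by Alon, Cioab\u{a}, Gilbert, Koolen, and McKay~\cite{ACGKM} to address random graphs.
For $\lambda K_n$ this approach costs $n+o(n)$ bicliques, and the work of the present paper is to remove the excess entirely.

Orthogonal matrices with entries $0,\pm1$ already enter this subject in \cite{dCGP}.
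Ours are assembled from two standard ingredients: anticommuting signed permutation matrices, as in \cite{GS} and \cite{Hua}, and quadratic bent functions~\cite{Rot}.

\subsection*{Structure of the paper}

In \S\ref{sec:prelim} we fix terminology, recall the lower bound, and introduce twin families in a tree.
In \S\ref{sec:tools} we prove two auxiliary lemmas that do not involve trees.
In \S\ref{sec:construction} we construct addressings of length $|S|-1$ under a general sufficient condition.
Theorems~\ref{thm:main}, \ref{thm:multigraph}, and \ref{thm:random} are deduced in \S\ref{sec:proofs}, and \S\ref{sec:examples} contains examples.

\section{Bicliques and tree metrics}\label{sec:prelim}

Throughout, $D[S]$ is integral, $n=|S|\geq2$, and $\Lambda$ is the largest entry of $D[S]$.
We regard a tree as a metric space in which each edge is a segment.
All constants implied by $O(\cdot)$ are absolute, and $\one(\cdot)$ denotes an indicator.

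\subsection{The signature bound}

A {\em biclique} on $S$ is a pair $(X,Y)$ of disjoint subsets, called its {\em sides}, which we allow to be empty.
It {\em covers} $\{u,w\}$ if one of these points is in $X$ and the other is in $Y$.
So $N(D[S])$ is the least length of a list of bicliques covering each $\{u,w\}$ exactly $d(u,w)$ times.

\begin{prop}\label{prop:lower}
We have $N(D[S])\geq n-1$.
\end{prop}
\begin{proof}
By \cite[Lemma 3.4]{RSW}, credited there to Bapat, $D[S]$ has one positive and $n-1$ negative eigenvalues.
A list $(X_1,Y_1),\ldots,(X_m,Y_m)$ as above gives
\[
	z^\tr D[S]\,z=2\sum_{i=1}^m\Big(\sum_{u\in X_i}z_u\Big)\Big(\sum_{w\in Y_i}z_w\Big).
\]
This form vanishes on a subspace of dimension at least $n-m$, and is negative definite on a subspace of dimension $n-1$.
Hence $n-m\leq1$.
\end{proof}

\subsection{Twin families}

\begin{dfn}
A {\em twin family} of {\em width} $\mu>0$ is a collection of disjoint pairs $P=\{u^+,u^-\}$ in a tree, called {\em twin pairs}, such that $d(u^+,u^-)=\mu$ and $d(u^+,w)=d(u^-,w)$ for every point $w$ of every other pair in the collection.
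\end{dfn}

Let $m_P$ be the midpoint of the path from $u^+$ to $u^-$.
The two {\em branches} of $P$ are the components of the complement of $m_P$ that contain $u^+$ and $u^-$.
A point outside these branches is equidistant from $u^+$ and $u^-$.
A point $z$ in the branch of $u^\pm$ is strictly closer to $u^\pm$, and we call
\[
	k(z)=d(z,u^\mp)-d(z,u^\pm)
\]
its {\em imbalance}.
The triangle inequality gives $0<k(z)\leq\min\{\mu,\,2d(z,m_P)\}$.

\begin{lem}\label{lem:branches}
The branches of a twin family are pairwise disjoint.
If $z$ and $z'$ lie in different branches, then $d(z,z')\geq\frac12(k(z)+k(z'))$.
\end{lem}
\begin{proof}
Let $P\neq P'$ be twin pairs.
The complement of the two branches of $P$ is connected and contains $P'$, so it contains $m_{P'}$.
Thus each branch of $P$ lies in a single component of the complement of $m_{P'}$.
That component contains a point of $P$, so it is not a branch of $P'$.
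This proves disjointness.
The path from $z$ to $z'$ leaves the branch of $z$ through the corresponding midpoint, so it has length at least $k(z)/2$ inside that branch.
The same applies to $z'$.
\end{proof}

\begin{lem}\label{lem:many-twins}
If $n\geq\Lambda+2$, then $S$ contains a twin family with at least $(n-1)/(\Lambda^2(\Lambda+2))$ pairs.
\end{lem}
\begin{proof}
Fix $o\in S$.
Some set $S'\subseteq S\setminus\{o\}$ of at least $(n-1)/\Lambda>1$ points lies at a single distance from $o$.
On $S'$ the function $d$ is an ultrametric, with nonzero values in $\{1,\ldots,\Lambda\}$.
Call a ball in $S'$ {\em nontrivial} if it has more than one point, and let $B(u)$ be the smallest nontrivial ball containing $u$.
If $B(u)=B(u')$, then every other $w\in S'$ is at distance at least $d(u,u')$ from both $u$ and $u'$.
The ultrametric inequality then gives $d(u,w)=d(u',w)$.

Form as many disjoint pairs with $B(u)=B(u')$ as possible, say $M_0$ of them.
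At most one point is left over for each nontrivial ball.
Each nontrivial ball contains a minimal one. Each minimal one yields at least one pair and lies in at most $\Lambda$ nontrivial balls.
Hence $|S'|\leq(2+\Lambda)M_0$.
Finally, at least $M_0/\Lambda$ of the pairs have the same width.
\end{proof}

\section{Weighing matrices and labellings}\label{sec:tools}

\subsection{Weighing matrices}

A {\em weighing matrix} of weight $\mu$ is a square matrix $W$ with entries $0,\pm1$ and $WW^\tr=\mu I$.
We need one whose rows can be cut down to any weight while remaining almost orthogonal to the other rows.

\begin{lem}\label{lem:weighing}
For every integer $\mu\geq1$ there is a weighing matrix $W$ of weight $\mu$ and order $j\leq128\mu^5$ with the following property.
For each $1\leq k\leq\mu$, one can replace some entries of $W$ by zero to obtain a matrix $W^{(k)}$, with $k$ nonzero entries in each row, such that all off-diagonal entries of $W^{(k)}W^\tr$ lie in $\{0,\pm1\}$.
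\end{lem}
\begin{proof}
Choose $a\geq 0$ with $4^a-1\leq\mu<4^{a+1}-1$.
List three copies each of $1,4,\ldots,4^{a-1}$, followed by the powers of $4$ in the base-four expansion of $\mu-(4^a-1)$, with multiplicity.
This gives $\mu=\mu_1+\cdots+\mu_s$ with $s\leq6a+2$.
Each term is at most one more than the sum of the preceding terms, so every $k\leq\mu$ is a sum of some of the $\mu_i$.

Let $F$ be a field of characteristic two with $\mu<|F|\leq2\mu$.
Since $s\leq\mu$, we can choose $s$ distinct lines through the origin of $F^2$, and an additive subgroup $V_i$ of order $\mu_i$ in the $i$-th line.
Identify $V_i$ with $\FF_2^{2b}$, where $\mu_i=4^b$. Define
\[
	\varphi_i(x)=(-1)^{x_1x_2+\cdots+x_{2b-1}x_{2b}}\quad\text{for }x\in V_i,
\]
and $\varphi_i=0$ elsewhere on $F^2$.
The matrices $H_i=(\varphi_i(x+y))_{x,y\in F^2}$ are symmetric and commute.
For nonzero $y\in V_i$, the function $\varphi_i(x)\varphi_i(x+y)$ is, up to sign, a nontrivial character of $V_i$. Hence $H_i^2=\mu_iI$.
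For $i\neq l$, the entries of $H_iH_l$ lie in $\{0,\pm1\}$, because $V_i\cap V_l=0$.

Next, let $\Gamma_i$ be the signed permutation matrix, indexed by $\FF_2^s$, that changes the $i$-th coordinate of $\xi$ and multiplies by $(-1)^{\xi_1+\cdots+\xi_{i-1}}$.
These matrices are symmetric, square to $I$, anticommute, and have disjoint supports.
Therefore
\[
	W=\sum_{i=1}^s\Gamma_i\otimes H_i
\]
is a weighing matrix of weight $\mu$.
Its order is $2^s|F|^2\leq4(\mu+1)^3\cdot4\mu^2\leq128\mu^5$.

Given $k=\sum_{i\in J}\mu_i$, let $W^{(k)}$ be the part of the sum with $i\in J$.
Then
\[
	W^{(k)}W^\tr=kI+\sum_{i\in J,\ l\notin J}\Gamma_i\Gamma_l\otimes H_iH_l .
\]
The terms in the last sum have disjoint supports and entries $0,\pm1$.
\end{proof}

\subsection{Reducing the number of labels}

A {\em labelling} of a set is any function on it.
The pairs with different labels form a complete multipartite graph, which decomposes into $q-1$ bicliques if there are $q$ labels.
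The next lemma reduces the number of labels in many labellings at once, with a total error of at most one on each pair.

\begin{lem}\label{lem:labels}
Let $f_1,\ldots,f_r$ be labellings of a set of size $m$, where $r,m\geq1$.
There are labellings $g_1,\ldots,g_r$, each with at most $4r^{1/3}m^{2/3}$ values, such that for all $x,y$,
\[
	\sum_{i}\one\big(f_i(x)\neq f_i(y)\big)-\sum_{i}\one\big(g_i(x)\neq g_i(y)\big)\in\{0,1\}.
\]
\end{lem}
\begin{proof}
Put $s=(m/r)^{1/3}$.
For $i=1,\ldots,r$ in turn, we distribute the fibres of $f_i$ into bins, which will be the fibres of $g_i$.
Two elements {\em collide} in round $i$ if they share a bin but not a fibre of $f_i$.
We must ensure that no two elements collide twice.

Give each fibre of size greater than $s$ a bin of its own.
Put each other fibre $Z$ in an existing bin that has size at most $s$ and contains no element that collided with an element of $Z$ in an earlier round.
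If there is no such bin, open a new one.

A bin containing several fibres has size at most $2s$, so each element collides with at most $2rs$ others.
Earlier collisions thus exclude at most $2rs^2$ bins for $Z$.
It follows that a round never has more than $2rs^2+1$ bins of size at most $s$.
There are at most $m/s$ larger bins, and $2rs^2+1+m/s\leq4r^{1/3}m^{2/3}$.
\end{proof}

\section{Construction of optimal addressings}\label{sec:construction}

In this section we prove the following criterion, from which all the main results follow.

\begin{thm}\label{thm:criterion}
There is an absolute constant $C_0$ with the following property.
Suppose $\Lambda\geq2$.
Let $G_0$ be a subtree of $G$, possibly a single vertex, with integer edge lengths of total $L$.
Let $\Delta,\mu,M,p$ be positive integers such that:
\begin{enumerate}[label=(\alph*)]
\item the distance from each point of $S$ to $G_0$ is an integer at most $\Delta$;
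\item $S$ contains a twin family of $M$ pairs of width $\mu$, none of which is separated by an edge of $G_0$;
\item $S$ contains two disjoint sets of $p$ points, such that all distances from one set to the other are at least $40\Lambda/p$.
\end{enumerate}
If
\begin{equation}\label{eq:criterion}
	M\geq C_0\,\mu^5\big(L+p^2\Lambda+\mu^8\Delta^{8/3}n^{2/3}\big),
\end{equation}
then $N(D[S])=n-1$.
\end{thm}

\subsection{Outline of the proof}

By Proposition~\ref{prop:lower}, it is enough to construct $n-1$ suitable bicliques.
\begin{enumerate}[label=(\Roman*)]
\item Set aside a small set $A\subset S$, the {\em anchor}. Divide the rest of $S$ into {\em units}, which are twin pairs or single points.
\item Set up $n-1$ bicliques: one for each twin pair, read from the columns of weighing matrices; one for each unit; and $|A|-1$ for the anchor.
\item Find a short list of further bicliques, the {\em guests}, which supply nearly all the missing distances.
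\item Merge each guest into one of the weighing matrix bicliques, so that the total stays at $n-1$.
\item Use the bicliques of the anchor and of the units to make all distances exact.
\end{enumerate}

\subsection{Units and blocks}\label{sec:units}

Put
\[
	t=\big\lceil C_1\big(L+p^2\Lambda+\mu^8\Delta^{8/3}n^{2/3}\big)\big\rceil,
\]
where $C_1$ is an absolute constant to be fixed in \S\ref{sec:merging}.
Let $W$, $W^{(k)}$, and $j$ be as in Lemma~\ref{lem:weighing}.

Contract $G_0$ to a vertex $o$, and let $d_0$ be the distance in the resulting tree $G/G_0$.
Then $d=d_0+d_1$, where $d_1(u,w)$ is the total length of the edges of $G_0$ separating $u$ from $w$.
Both terms are integers on $S$.
By (b), the two points of a twin pair have the same $d_1$-distances, and the family is still a twin family of width $\mu$ for $d_0$.
From now on, midpoints, branches, and imbalances refer to $G/G_0$.

We first choose the anchor.
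Take two points of $S$ at distance $\Lambda\geq2$.
At most one point of $G$ is within distance $1$ of both.
Hence one of them, say $c$, satisfies $d(c,u^+)\geq2$ for at least $(M-1)/2$ twin pairs.
Condition (c) forces $p\geq40$.
Inside the two sets in (c), choose subsets $U_1,U_2$ that avoid $c$ and have the same even size $2g\geq p-2$.
Put
\[
	U=U_1\cup U_2,\qquad A=U\cup\{c\}.
\]

Discard the twin pairs with $d(c,u^+)<2$, and those having a branch that contains $o$ or a point of $A$.
By Lemma~\ref{lem:branches}, at least $(M-1)/2-2p-2$ pairs remain.
If $C_0$ is large enough in terms of $C_1$, this is at least $7tj$.
Keep exactly $7tj$ pairs; only these will now be called twin pairs.
Each point of $A$ is equidistant from the two points of each twin pair, and for $c$ this distance is at least $2$.

The {\em units} are the twin pairs and the remaining single points of $S\setminus A$.
Divide the twin pairs into $7t$ lists of length $j$.
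The {\em block} of a list is the set of all points of $S$ lying in the branches of its pairs.
The blocks are disjoint unions of units.

Give each point $z\in S\setminus A$ a vector $a_z\in\{0,\pm1\}^j$, as follows.
If $z$ lies in the branch of $u^\pm$, where $\{u^+,u^-\}$ is the $i$-th pair of its list, then
\[
	a_z=\pm\big(\text{row $i$ of }W^{(k(z))}\big).
\]
In particular, $u^+$ and $u^-$ receive a row of $W$ and its negative.
If $z$ lies in no block, then $a_z=0$.
Let $\sigma(z,z')$ be the number of positions in which $a_z$ and $a_{z'}$ have opposite nonzero entries.
We have
\begin{equation}\label{eq:sigma}
	\sigma(z,z')\leq d_0(z,z').
\end{equation}
Indeed, $\sigma(z,z')=0$ unless the points lie in two different branches. In that case $\sigma(z,z')\leq\min\{k(z),k(z')\}$, and Lemma~\ref{lem:branches} applies.

Our addressing will be obtained by enlarging the sides of the following bicliques.
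\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} For each block $B$ and $1\leq i\leq j$, the biclique $(B_i^+,B_i^-)$, where
$B_i^\pm=\{z\in B\colon a_z(i)=\pm1\}$.
\item\label{F2} For each unit $Q$, the biclique $(Q,\emptyset)$, called the {\em star} of $Q$.
\item\label{F3} For each $u\in U$, the biclique $(\{c,u\},\emptyset)$.
\end{enumerate}
There are as many bicliques in \ref{F1} as there are twin pairs.
So \ref{F1} and \ref{F2} together contain $|S\setminus A|$ bicliques, and the total is $n-1$.

\subsection{Approximating the distances between units}

For distinct units $Q,Q'$, let $\varepsilon(Q,Q')$ be $1$ if at least one of them lies in a block, and $0$ otherwise.
With $z$ ranging over $Q$ and $z'$ over $Q'$, define
\[
	\delta(Q,Q')=\max d_0(z,z'),\qquad
	\omega(Q,Q')=\max\big\{\varepsilon(Q,Q'),\ \max\sigma(z,z')\big\}.
\]
No point of a block is mapped to $o$, so such a point has positive $d_0$-distance from every other point of $S$.
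With \eqref{eq:sigma}, this gives $\varepsilon\leq\omega\leq\delta$.
Put
\[
	\tau(Q,Q')=\begin{cases}
	\delta(Q,Q')-\omega(Q,Q') &\text{if $Q$ and $Q'$ lie in a common block},\\
	\delta(Q,Q')-\varepsilon(Q,Q') &\text{otherwise}.
	\end{cases}
\]

\begin{prop}\label{prop:approx}
There is a list of $O(L+\mu^8\Delta^{8/3}n^{2/3})$ bicliques, whose sides are unions of units, with the following property.
For distinct units $Q,Q'$ there is $\eta(Q,Q')\in\{0,1\}$ such that each $\{z,z'\}$ with $z\in Q$, $z'\in Q'$ is covered exactly
\[
	d_1(z,z')+\tau(Q,Q')-\eta(Q,Q')
\]
times.
\end{prop}
\begin{proof}
For each edge $e$ of $G_0$, take $\alpha_e$ copies of the split of $S\setminus A$ defined by $e$.
These $L$ bicliques account for $d_1$.

In $G/G_0$, attach a new leaf to each midpoint $m_P$ by an edge of length $\mu/2$, and let this leaf represent the unit $P$.
Let single points represent themselves.
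Then $\delta$ is the distance between representatives.
Define the {\em depth} of a point in this enlarged tree to be its distance from $o$.
Every representative has depth in $\{0,\ldots,\Delta\}$, so $\delta\leq2\Delta$.

Define the {\em colour} of a unit $Q$ to be its depth together with the set $\{a_z\colon z\in Q\}$.
The number $\kappa$ of colours satisfies
\[
	\kappa\leq(\Delta+1)(1+j+2j\mu)=O(\mu^6\Delta).
\]
Fix two colours, possibly equal, with depths $h,h'$, and consider pairs of distinct units $Q,Q'$ having these colours.
On such pairs $\varepsilon$ and $\omega$ are constant, and
\begin{equation}\label{eq:layers}
	\tau=\sum_{i=\omega+1}^{2\Delta}\one(\delta\geq i)
	+(\omega-\varepsilon)\,\one(\text{$Q,Q'$ lie in no common block}).
\end{equation}
We have $\delta\geq i$ exactly when the two representatives do not lie in a common component of the set of points of depth greater than $(h+h'-i)/2$.
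So each indicator in \eqref{eq:layers} has the form $\one(f(Q)\neq f(Q'))$: label a unit by its component or by its block, and give it a label of its own if it has none.
Thus $\tau$ is a sum of at most $2\Delta$ such indicators.

Suppose $m$ units have one of the two colours, and apply Lemma~\ref{lem:labels} to them.
For a resulting labelling with $q$ values, the relevant pairs with different labels are covered exactly once by at most $q$ bicliques that cover no other pairs.
For equal colours, decompose the complete multipartite graph.
For distinct colours, join the units of the first colour having a given label to the units of the second colour having any other label.
We obtain $O(\Delta^{4/3}m^{2/3})$ bicliques covering each relevant pair $\tau$ or $\tau-1$ times.

By concavity, the sum of $m^{2/3}$ over all pairs of colours is at most $\kappa^2(2n/\kappa)^{2/3}$.
The total number of these bicliques is therefore
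\[
	O\big((\kappa\Delta)^{4/3}n^{2/3}\big)=O\big(\mu^8\Delta^{8/3}n^{2/3}\big).\qedhere
\]
\end{proof}

\subsection{Distances inside the anchor}

We use three types of bicliques $(X,Y)$ on $A$, where $u,u',u''\in U$ are distinct:
\begin{equation}\label{eq:types}
	(\{u\},\{u'\}),\qquad(\{c,u',u''\},\{u\}),\qquad(\{c,u\},\emptyset).
\end{equation}
Write $\one_X$ for the indicator vector of $X$.
These types are chosen so that
\begin{equation}\label{eq:balance}
	\one_Y+\sum_{x\in X\cap U}\one_{\{c,x\}}
	=\one_X+\sum_{y\in Y\cap U}\one_{\{c,y\}} .
\end{equation}
Indeed, both sides agree with $\one_{X\cup Y}$ on $U$. At $c$, both sides equal $1$, $2$, and $1$ for the three types respectively.

\begin{prop}\label{prop:anchor}
There is a list of $O(p^2\Lambda)$ bicliques of the types \eqref{eq:types} that covers each $\{x,y\}\subset A$ exactly $d(x,y)$ times.
It has disjoint sublists $\mathcal R(u,\gamma)$, for $u\in U$ and $\gamma\in\ZZ/7\ZZ$, each consisting of $\Lambda$ bicliques with first side $\{u\}$ and $\Lambda$ bicliques with first side $\{c,u\}$.
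\end{prop}
\begin{proof}
Orient the complete bipartite graph between $U_1$ and $U_2$ so that every vertex has $g$ out-neighbours.
Since $p\geq40$, we have $\lfloor g/9\rfloor\geq(p-18)/18\geq p/40$.
By (c), we can therefore split the out-neighbours of $u$ into nine sets $O_0(u),\ldots,O_8(u)$, each satisfying
\[
	\sum_{u'\in O_i(u)}d(u,u')\geq\Lambda .
\]
For each $u$, take $d(c,u)$ bicliques $(\{c,u',u''\},\{u\})$ with $u'\in O_7(u)$ and $u''\in O_8(u)$, using each out-neighbour $x$ at most $d(u,x)$ times.
This covers all pairs containing $c$ correctly, and covers no pair in $U$ too often.

Cover what remains by bicliques of the first type, with the tail as first side when the pair is oriented.
For $0\leq\gamma\leq6$, at least $\Lambda$ of these go from $u$ to $O_\gamma(u)$. Put $\Lambda$ of them in $\mathcal R(u,\gamma)$.
Finally, add to each $\mathcal R(u,\gamma)$ a further $\Lambda$ copies of $(\{c,u\},\emptyset)$, which cover nothing.
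\end{proof}

\subsection{Merging the guests}\label{sec:merging}

For $\gamma,\gamma'\in\ZZ/7\ZZ$, write $\gamma\to\gamma'$ if $\gamma'-\gamma\in\{1,2,4\}$.
This is the Paley tournament. It has no loops or two-cycles, and any two vertices have a common out-neighbour.
Assign to each block an element of $\ZZ/7\ZZ$, called its {\em sector}, with $t$ blocks in each sector.
A unit takes the sector of its block, or sector $0$ if it lies in no block.

Split each biclique of Proposition~\ref{prop:approx} into at most $49$ bicliques, so that each side lies in one sector.
These bicliques and those of Proposition~\ref{prop:anchor} are the {\em guests}.
Fix $C_1$ large enough that there are at most $t$ guests.
We can then assign distinct blocks to the guests as {\em hosts}, subject to two rules.
\begin{itemize}
\item A guest with sides in sectors $\gamma,\gamma'$ has its host in a common out-neighbour of $\gamma$ and $\gamma'$.
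\item A guest in $\mathcal R(u,\gamma)$ has its host in an out-neighbour of $\gamma$.
\end{itemize}
If $B$ hosts $(X,Y)$, replace the biclique $(B_1^+,B_1^-)$ in \ref{F1} by
\begin{equation}\label{eq:merge}
	(B_1^+\cup X,\ B_1^-\cup Y).
\end{equation}
In \S\ref{sec:completion} we will add some units of sector $\gamma$ to the second sides of the guests in $\mathcal R(u,\gamma)$.
Both before and after this, the following holds.
\begin{equation}\label{eq:arrow}
	\parbox{0.8\textwidth}{If a unit of sector $\gamma$ lies in a guest whose host has sector $\gamma'$, then $\gamma\to\gamma'$.}
\end{equation}
In particular, a guest is disjoint from its host, so \eqref{eq:merge} is a biclique.
It covers the pairs covered by its two constituents, together with the {\em cross pairs} $B_1^+\times Y$ and $B_1^-\times X$.

\subsection{Making the distances exact}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
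Pairs inside $A$ are covered correctly by Proposition~\ref{prop:anchor}.
Each twin pair is covered $\mu$ times by \ref{F1}.
Neither count is affected by the two remaining steps.

\medskip
\noindent{\em Step 1: pairs with exactly one point in $A$.}
So far these are covered only as cross pairs.
Suppose $B$ hosts a guest $(X,Y)$ from Proposition~\ref{prop:anchor}, and a twin pair meets $B_1^+\cup B_1^-$.
Then it has one point in each of these sets.
Add its point in $B_1^+$ to the second side of the bicliques \ref{F3} indexed by $X\cap U$.
Add its point in $B_1^-$ to the second side of those indexed by $Y\cap U$.
Do this for all such guests and twin pairs.

By \eqref{eq:balance}, for every unit $Q$ and $x\in A$, the number of times $\{x,z\}$ is covered is now the same for all $z\in Q$.
Call it $\ell_Q(x)$.
A block hosts at most one guest, so $\ell_Q$ is at most $1$ on $U$ and has sum at most $3$ there.
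Also $\ell_Q(c)$ is at most $1$ for a single point, and at most $2$ for a twin pair.
By the choices in \S\ref{sec:units}, the number
\[
	\rho_Q(x)=d(x,z)-\ell_Q(x)
\]
is independent of $z\in Q$ and lies in $\{0,\ldots,\Lambda\}$.
Matching $U_1$ with $U_2$ and applying the triangle inequality gives
\[
	\sum_{u\in U}\rho_Q(u)\geq 2g\cdot\frac{40\Lambda}{p}-3\geq38\Lambda-3\geq\rho_Q(c).
\]
So there are integers $0\leq b_u\leq\rho_Q(u)$ with $\sum_u b_u=\rho_Q(c)$.

Let $\gamma$ be the sector of $Q$.
In each $\mathcal R(u,\gamma)$, add $Q$ to the second side of $b_u$ guests with first side $\{c,u\}$, and of $\rho_Q(u)-b_u$ guests with first side $\{u\}$.
All pairs between $A$ and $Q$ are now covered correctly.
Since the first sides of these guests lie in $A$, the only pairs in $S\setminus A$ newly covered by these additions are cross pairs.

\medskip
\noindent{\em Step 2: pairs between distinct units.}
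Fix distinct units $Q,Q'$.
For $z\in Q$ and $z'\in Q'$, write the difference between $d(z,z')$ and the number of times $\{z,z'\}$ is now covered as
\[
	\beta(z,z')+\eta(Q,Q').
\]
We claim that $\beta$ takes values in $\{0,1\}$ and depends on at most one of its two variables.

Suppose first that $Q$ and $Q'$ lie in no common block.
Then $d_0(z,z')=\delta$ for all $z,z'$.
By Proposition~\ref{prop:approx}, we have $\beta=\varepsilon-\chi$, where $\chi(z,z')$ counts the occurrences of $\{z,z'\}$ as a cross pair.
If $\chi$ is identically zero, the claim holds.
Otherwise, we may assume that $Q$ lies in the guest hosted by the block containing $Q'$.
Then $\varepsilon=1$.
By \eqref{eq:arrow}, the same cannot happen with $Q$ and $Q'$ exchanged.
As $Q$ lies entirely in one side of the guest, $\chi$ is a $\{0,1\}$-valued function of $z'$ alone, and so is $\beta$.

Suppose next that $Q$ and $Q'$ lie in a common block.
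By \eqref{eq:arrow} there are no cross pairs between them, so
\[
	\beta(z,z')=d_0(z,z')-\delta+\omega-\sigma(z,z'),\qquad \omega=\max\{1,\max\sigma\}.
\]
There are three cases.
\begin{itemize}[leftmargin=*]
\item Case 1: both units are single points, or both are twin pairs.
Then $d_0=\delta$, and $\sigma$ is constant; for twin pairs this is the orthogonality of the rows of $W$.
So $\beta$ is the constant $\max\{1,\sigma\}-\sigma\in\{0,1\}$.

\item Case 2: one unit is a twin pair, and the other is a single point of imbalance $k$ in one of its branches.
Then $\omega=k$.
We have $(d_0,\sigma)=(\delta,k)$ at the farther twin and $(d_0,\sigma)=(\delta-k,0)$ at the nearer twin.
So $\beta=0$.

\item Case 3: one unit is a twin pair, and the other is a single point outside its branches.
Then $d_0=\delta$.
The two values of $\sigma$ differ, up to sign, by an off-diagonal entry of some $W^{(k)}W^\tr$, and hence by at most one.
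So $\beta=\omega-\sigma$ takes values in $\{0,1\}$, and it depends only on the point of the twin pair.
\end{itemize}
This proves the claim.

Say that $\beta$ depends only on $z'$.
Add the points $z'\in Q'$ with $\beta=1$ to the second side of the star of $Q$.
If $\eta(Q,Q')=1$, add $Q$ to the second side of the star of $Q'$.
This supplies exactly the missing amount between $Q$ and $Q'$, and affects no other pair.
Doing so for all $Q,Q'$ completes an addressing of length $n-1$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Small diameter}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Lambda=1$, decompose $K_n$ into $n-1$ stars.
Otherwise, apply Theorem~\ref{thm:criterion} with $G_0$ a single point of $S$, and with
\[
	L=0,\qquad\Delta=\Lambda,\qquad p=40\Lambda .
\]
Any two disjoint sets of $p$ points satisfy (c).
Lemma~\ref{lem:many-twins} gives a twin family with $\mu\leq\Lambda$ and $M\geq n/(4\Lambda^3)$.
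The right side of \eqref{eq:criterion} is $O(\Lambda^{47/3}n^{2/3})$.
So \eqref{eq:criterion} holds when $n^{1/3}$ is at least a sufficiently large constant times $\Lambda^{56/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multigraph}]
Apply Theorem~\ref{thm:main} to the leaves of a star with $n$ edges of length $\lambda/2$.
\end{proof}

\begin{rmk}
Any $S$ can be enlarged by attaching new leaves at distance $1$ from one of its points, and an addressing restricts to subsets.
Hence every integral $D[S]$ satisfies
\[
	\max\{n-1,\Lambda\}\leq N(D[S])\leq\max\{n-1,\,C(\Lambda+1)^{56}\}.
\]
\end{rmk}

\subsection{Random trees}

In a rooted tree, the {\em fringe subtree} at a vertex consists of that vertex and its descendants.
We use the following theorem of Aldous~\cite{Ald}; see also \cite[Section 7]{Jan}.
Let $\mathcal T$ be a Galton--Watson tree whose offspring distribution has mean one and finite positive variance, and let $F$ be a finite rooted tree.
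In $\mathcal T$ conditioned to have $m$ vertices, the proportion of vertices with fringe subtree isomorphic to $F$ converges in probability to $\Pr(\mathcal T\cong F)$, as $m\to\infty$ through the possible sizes.
These limits sum to one, since $\mathcal T$ is almost surely finite.

A uniform labelled tree, with a random root, corresponds to the Poisson distribution of mean one.
A uniform trivalent tree, rooted at a specified leaf, corresponds below the root to the distribution giving $0$ or $2$ children with equal probability.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Choose $b\geq1$ with $2^b>\alpha b$, and let $F$ be the complete binary tree of height $b$.
In both models there is $\theta>0$, depending only on $\alpha$, such that the following holds.
For each $\zeta>0$ there is $s\geq2^{b+1}$ for which, with probability tending to one:
\begin{enumerate}[label=(\roman*)]
\item at least $\theta\nu$ fringe subtrees are isomorphic to $F$;
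\item at most $\zeta\nu$ fringe subtrees have more than $s$ vertices;
\item some fringe subtree has height at least $320\alpha$.
\end{enumerate}
Assume these properties, and fix any edge lengths and any set $S$ as in the statement.
We check the hypotheses of Theorem~\ref{thm:criterion}.

The vertices whose fringe subtrees have more than $s$ vertices form a subtree $G_0$ containing the root.
It has length $L\leq\alpha\zeta\nu$, and (a) holds with $\Delta=\alpha s$.

The copies of $F$ in (i) are disjoint from each other and from $G_0$.
Since $2^b>\alpha b$, each has two leaves at the same distance from its root, and hence from every point outside it.
These two leaves are at distance at most $2\alpha b$.
Taking the most common distance gives (b), with $\mu\leq2\alpha b$ and $M\geq\theta\nu/(2\alpha b)$.

A longest path in $G$ joins two leaves, so it has length $\Lambda\geq320\alpha$.
Each of its vertices either lies in $S$ or has a subtree hanging off the path, which contains a leaf of $G$.
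Choose a point of $S$ in this way for each of the first $80$ and the last $80$ vertices of the path.
The distances between the two resulting sets are at least $\Lambda-160\alpha\geq\Lambda/2$.
This gives (c) with $p=80$.

Finally, $\Lambda\leq L+2\Delta$ and $n\leq2\nu$.
So the right side of \eqref{eq:criterion} is at most $K\zeta\nu+o(\nu)$, where $K$ depends only on $\alpha$.
Choosing $\zeta$ small enough makes this less than $M$ for all large $\nu$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{eg}
Let $S$ be the set of leaves of a star with four edges of length one, divided into two twin pairs of width $2$.
The weighing matrix
\[
	W=\begin{pmatrix}1&1\\1&-1\end{pmatrix}
\]
gives the vectors $\pm(1,1)$ to one pair and $\pm(1,-1)$ to the other.
Its two columns cover each twin pair twice and every other pair of leaves once.
The biclique joining the two twin pairs completes an addressing of length $3$.
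\end{eg}

\begin{eg}
Let $S$ be the set of leaves of the complete binary tree of height $h$, with unit edge lengths.
Spending one position on each edge gives an addressing of length $2^{h+1}-2$.
Here $\Lambda=2h$, so Theorem~\ref{thm:main} gives $N(D[S])=2^h-1$ for all large $h$.
\end{eg}

\begin{eg}
One of the five-leaf trees considered in \cite[Section 7]{RSW} has leaf distance matrix
\[
	D[S]=\begin{pmatrix}
	0&2&3&3&3\\
	2&0&3&3&3\\
	3&3&0&2&2\\
	3&3&2&0&2\\
	3&3&2&2&0
	\end{pmatrix}.
\]
The entries above the diagonal sum to $26$, while a biclique on five points covers at most six pairs.
Thus $N(D[S])\geq5$, and \eqref{eq:lower} is strict.
\end{eg}

\begin{eg}
Let $G$ be a path with $n$ vertices and all edge lengths equal to an integer $\alpha\geq2$.
Its endpoints are at distance $\alpha(n-1)$, so $N(D)=\alpha(n-1)$.
The conclusion of Theorem~\ref{thm:random} therefore fails for some trees of every size.
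\end{eg}

\begin{thebibliography}{ACGKM21}

\bibitem[Ald91]{Ald}
D. Aldous, {\em Asymptotic fringe distributions for general families of random trees}, Ann. Appl. Probab. {\bf 1} (1991), 228--266.

\bibitem[ACGKM21]{ACGKM}
N. Alon, S. M. Cioab\u{a}, B. D. Gilbert, J. H. Koolen, and B. D. McKay, {\em Addressing Johnson graphs, complete multipartite graphs, odd cycles, and random graphs}, Exp. Math. {\bf 30} (2021), 372--382.

\bibitem[dCGP93]{dCGP}
D. de Caen, D. A. Gregory, and D. Pritikin, {\em Minimum biclique partitions of the complete multigraph and related designs}, Graphs, Matrices, and Designs, Lecture Notes in Pure and Appl. Math., vol. 139, Dekker, 1993, pp. 93--119.

\bibitem[GS79]{GS}
A. V. Geramita and J. Seberry, {\em Orthogonal Designs: Quadratic Forms and Hadamard Matrices}, Dekker, 1979.

\bibitem[GP71]{GP}
R. L. Graham and H. O. Pollak, {\em On the addressing problem for loop switching}, Bell System Tech. J. {\bf 50} (1971), 2495--2519.

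\bibitem[Hua19]{Hua}
H. Huang, {\em Induced subgraphs of hypercubes and a proof of the Sensitivity Conjecture}, Ann. of Math. (2) {\bf 190} (2019), 949--955.

\bibitem[Jan12]{Jan}
S. Janson, {\em Simply generated trees, conditioned Galton--Watson trees, random allocations and condensation}, Probab. Surv. {\bf 9} (2012), 103--252.

\bibitem[KRW88]{KRW}
T. Kratzke, B. Reznick, and D. West, {\em Eigensharp graphs: decomposition into complete bipartite subgraphs}, Trans. Amer. Math. Soc. {\bf 308} (1988), 637--653.

\bibitem[RSW24]{RSW}
H. Richman, F. Shokrieh, and C. Wu, {\em Principal minors of tree distance matrices}, arXiv:2411.11488.

\bibitem[RSW26]{RSW2}
H. Richman, F. Shokrieh, and C. Wu, {\em On determinants of resistance matrices}, arXiv:2606.21902.

\bibitem[RUW21]{RUW}
D. Rohatgi, J. C. Urschel, and J. Wellens, {\em Regarding two conjectures on clique and biclique partitions}, Electron. J. Combin. {\bf 28} (2021), no. 4.

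\bibitem[Rot76]{Rot}
O. S. Rothaus, {\em On ``bent'' functions}, J. Combin. Theory Ser. A {\bf 20} (1976), 300--305.

\bibitem[Wan26]{Wan}
G. Wang, {\em Principal minors of effective-resistance matrices and local resistance radii}, arXiv:2606.18061.

\bibitem[Win83]{Win}
P. M. Winkler, {\em Proof of the squashed cube conjecture}, Combinatorica {\bf 3} (1983), 135--139.

\end{thebibliography}
\end{document}
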